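\documentclass[aps,onecolumn,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks,colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
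\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Echo state networks learn chaotic attractors:\\ Closed-loop stability from training with noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the standard reservoir computing algorithm learns hyperbolic attractors. An echo state network with independent Gaussian weights is driven by noisy scalar observations of an analytic dynamical system, its linear readout is fitted by ridge regression, and its output is fed back as input. For suitable power-law scalings of the hyperparameters, and with probability tending to one as the network grows, the resulting autonomous system has an attractor that is topologically conjugate to the original one, has no spurious unstable directions, and reproduces its statistics. One orbit is enough data for all hyperbolic attractors of surfaces and all transitive Anosov diffeomorphisms. The mechanism is not special to these networks: for a large class of differentiable generalized synchronizations, training with noise selects a readout that makes the embedded phase space attracting. We also show that no method that fits noiseless one-step data exactly can give this guarantee.
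\end{abstract}

\keywords{dynamical systems, generalized synchronization, chaos, attractor, Takens embedding, echo state network, reservoir computing, noise injection, SRB measure.}

\maketitle

\section{Introduction}

A reservoir computer learns a chaotic system in two stages \cite{Jaeger01,JH04}. First, a randomly generated recurrent network is driven by a time series of observations, and a readout of its states is fitted by least squares to the next observation. Then the loop is closed: the output is fed back as input and the network runs on its own. When the procedure works, this autonomous system has an attractor with the geometry and the long-term statistics (the {\it climate}) of the one that produced the data \cite{Pathak17,LHO18}.

There is a substantial theory of the first stage. Grigoryeva, Hart, and Ortega \cite{GHO21} proved that the states of a sufficiently contracting system driven by a diffeomorphism of a compact manifold are a continuously differentiable function of the phase space point, called the {\it generalized synchronization} (GS). This map is generically an embedding for delay lines, by Takens' Theorem \cite{Takens}, and embedding results for other reservoirs can be found in \cite{HHD20,GHO23,Hart25}. Ridge regression is known to give accurate one-step predictions in the mean square sense \cite{HHD21}.

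None of this explains the second stage. A readout that predicts without error makes the embedded attractor {\it invariant}, but not necessarily {\it attracting}. Attraction depends on the derivatives of the readout in directions that the data never visit. These derivatives create {\it spurious Lyapunov exponents} \cite{STY98}, and when one of them is positive the autonomous system leaves the attractor. This was identified in \cite{LHO18} as the reason why reservoir computers sometimes fail.

The available results on closed-loop behavior leave this point open. Hart, Hook, and Dawes \cite{HHD20} obtain a conjugacy for specially structured networks, for a readout that is shown to exist but is not the one produced by training; see also \cite{HK24}. Berry and Das \cite{BD23} bound the smallest possible instability over all exact readouts, and point out that a learned readout carries no such guarantee. Louw and Ortega \cite{LO25} prove that the climate is learned provided that the proxy system is $C^1$-close to the true one. Finite-horizon error bounds are given in \cite{AABV26}, linear networks are analyzed in \cite{KPB26}, and architectures designed to improve transverse stability are studied in \cite{Oishi26}. In practice, the usual remedy since \cite{Jaeger01} has been to add a little {\it noise} during training. Noise acts as a penalty on derivatives \cite{Bishop95,TD26}, and its stabilizing effect is documented in detail in \cite{Wikner24}. We know of no proof that it makes a chaotic attractor stable.

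In this paper we give such a proof. Our main statement (Theorem \ref{thm:esn}) shows that {\it a large Gaussian echo state network (ESN) with a linear readout, trained by ridge regression on noisy inputs, has an attractor that is topologically conjugate to the hyperbolic attractor that generated the data, and reproduces its climate.} Nothing is assumed about the outcome of the training. Theorem \ref{thm:general} gives a similar conclusion for a fixed state-space system in the setting of \cite{GHO21}, with a nonlinear readout.

The reason is geometric. Noise spreads the training states over a thin tube around the embedded manifold, and the covariance of this spread defines a metric on the state space. To first order, the least squares readout projects onto the manifold orthogonally in that metric. The recursion satisfied by the covariance says that the reservoir does not expand the same metric, and so the distance to the manifold is a Lyapunov function of the linearized closed loop (Proposition \ref{prop:stable}). This is a nonlinear counterpart of Kumaresan's theorem that the extraneous zeros of a minimum norm linear predictor lie inside the unit circle \cite{Kumaresan83}. It is also related to the stability of minimum energy receding horizon control \cite{KP77}.

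\section{Definitions and preliminary discussion}

Throughout, $C$ denotes positive constants that may change from line to line, and $\theta$ denotes constants in $(0,1)$.

\medskip

\noindent{\bf The dynamical system.}
Let $M$ be a compact connected Riemannian manifold without boundary, of dimension $q\geq1$. Let $\phi\in{\rm Diff}^2(M)$ and let $\omega\in C^1(M,\R^d)$ be an observation map. The function to be predicted is $\omega_+:=\omega\circ\phi$. A compact set $\Lambda=\phi(\Lambda)$ is {\it exponentially attracting} if
\[
\dist(\phi^k(m),\Lambda)\leq C\theta^k\dist(m,\Lambda)\quad\text{for all $k\geq0$ and all $m$ near $\Lambda$.}
\]
The set $\Lambda=M$ has this property for any $\phi$.

A {\it hyperbolic attractor} is a topologically transitive attracting set with a uniformly hyperbolic splitting $E^u\oplus E^s$ and $u:=\dim E^u\geq1$. We use the following classical facts \cite{Bowen75,Pilyugin99}. Such a set is exponentially attracting, and $\phi|_\Lambda$ is expansive. For small $\delta$, every $\delta$-pseudo-orbit in $\Lambda$ (a sequence with $\dist(\phi(m_t),m_{t+1})\leq\delta$) stays within $C\delta$ of an orbit in $\Lambda$. The potential $\varphi:=-\log|\det T\phi|_{E^u}|$ has zero topological pressure on $\Lambda$ and a unique equilibrium state $\mu_\Lambda$, the {\it SRB measure}. The orbit of Lebesgue almost every point in the basin of $\Lambda$ is equidistributed with respect to $\mu_\Lambda$.

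\medskip

\noindent{\bf The distribution of the data.}
The training data will be distributed according to a Borel probability measure $\mu$ on $M$, with support $S$. We call $\mu$ {\it spanning} if every $C^1$ function that vanishes on $S$ has zero differential on $S$. We call $\mu$ {\it thick} if there are $b,c_0,r_0>0$ such that, for all $m\in S$ and $0<r\leq r_0$:
\begin{description}
\item[(T1)] $\mu(B(m,r))\geq c_0r^b$.
\item[(T2)] For every linear form $\ell$ on $T_mM$ there is $\bv\in T_mM$ with $\|\bv\|\leq r$, $\exp_m\bv\in S$, and $|\ell(\bv)|\geq c_0r\|\ell\|$.
\end{description}
Condition (T2) says that $S$ is not flat at any scale, and it implies that $\mu$ is spanning. Fractal supports are allowed.

\begin{lemma}
\label{lem:thick}
Measures with a continuous positive density on $M$ are thick. So is the SRB measure of any hyperbolic attractor with $\Lambda=M$ or $\dim E^s=1$.
\end{lemma}

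\noindent{\bf State maps and generalized synchronizations.}
A state map $F\in C^2(\R^N\times\R^d,\R^N)$ is {\it admissible} if its first and second derivatives are bounded and, for some inner product on $\R^N$,
\[
c:=\sup\|D_xF\|<\min\{1,1/\|T\phi^{-1}\|_\infty\}.
\]
By \cite[Theorem III.1]{GHO21} there is then a unique GS $f\in C^1(M,\R^N)$ such that
\begin{equation}
\label{eq:gs}
f(\phi(m))=F(f(m),\omega_+(m)),\qquad m\in M.
\end{equation}
A basic example, for $d=1$, is the {\it delay line} $F((z_1,\ldots,z_L),z)=(z_2,\ldots,z_L,z)$. It is admissible because $D_xF$ is a constant nilpotent matrix. Its GS is the delay map
\[
\Phi(m):=\left(\omega(\phi^{-L+1}(m)),\ldots,\omega(\phi^{-1}(m)),\omega(m)\right).
\]
If $L\geq2q+1$, then $\Phi$ is an embedding for generic $(\phi,\omega)$ \cite{Takens}. This condition is $C^1$-open, so it also holds for a dense set of analytic pairs.

\medskip

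\noindent{\bf Training with noise.}
Let $\sigma>0$, let $\bxi_t\in\R^d$ and $\bxi'_t\in\R^N$ be independent standard Gaussian vectors, and let $\Gamma$ be a fixed $N\times N$ matrix. During training the states follow
\begin{equation}
\label{eq:noisy}
\bx_t=F\left(\bx_{t-1},\omega(m_t)+\sigma\bxi_t\right)+\sigma\Gamma\bxi'_t,\qquad m_t=\phi^t(m_0).
\end{equation}
The case $\Gamma=0$ is that of noise in the inputs only. A readout $h:\R^N\to\R^d$ is fitted to the pairs $(\bx_t,\omega_+(m_t))$, $1\leq t\leq T$. Let $X$ be the state at time zero when \eqref{eq:noisy} is started in the infinite past and $m_0=m$ has law $\mu$, independently of the noise. The {\it one-step error} of $h$ is
\[
\cE_\sigma(h):=\left(\E\|h(X)-\omega_+(m)\|^2\right)^{1/2}.
\]

\begin{lemma}
\label{lem:lln}
Let $F$ be admissible and let the forward orbit of $m_0$ be equidistributed with respect to $\mu$. For any $\bx_0$, the empirical distribution of the pairs $(\bx_t,\omega_+(m_t))$ almost surely converges weakly to the law of $(X,\omega_+(m))$.
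\end{lemma}

\noindent{\bf Minimum variance readouts.}
Let $A(m)$ and $B(m)$ be the derivatives $D_xF$ and $D_zF$ at $(f(m),\omega_+(m))$, and let $J:=Df$. To first order in $\sigma$, the covariance of $X$ given $m$ is $\sigma^2P(m)$, where $P$ is the unique continuous solution of
\begin{equation}
\label{eq:cov}
P\circ\phi=APA^\top+BB^\top+\Gamma\Gamma^\top.
\end{equation}
We say that the noise is {\it nondegenerate} if $P$ is positive definite everywhere. This holds if $\Gamma$ is invertible, and also for reachable linear systems with $\Gamma=0$. For the delay line with $\Gamma=0$, $P$ is the identity.

Suppose that $f$ is an embedding and that the noise is nondegenerate. Define
\begin{equation}
\label{eq:K}
K:=D\omega_+\,(J^\top P^{-1}J)^{-1}J^\top P^{-1}.
\end{equation}
Then
\begin{equation}
\label{eq:orth}
KJ=D\omega_+,\qquad\text{and}\qquad KP\eta^\top=0\ \text{ for every row vector $\eta$ with $\eta J=0$.}
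\end{equation}
Hence $K$ is the unique minimizer of $\tr(K'PK'^\top)$ subject to $K'J=D\omega_+$, as in the Gauss--Markov theorem. A {\it minimum variance readout} is a $C^1$ map $h_*$ with bounded derivative such that $h_*\circ f=\omega_+$ and $Dh_*\circ f=K$.

\medskip

\noindent{\bf The closed loop.}
A readout $h$ defines the autonomous system $G(\bx):=F(\bx,h(\bx))$. The next result shows that {\it all the spurious Lyapunov exponents of a minimum variance readout are uniformly negative}. It needs no hyperbolicity of $\phi$.

\begin{proposition}
\label{prop:stable}
Let $F$ be admissible, let $f$ be an embedding, and let the noise be nondegenerate. Then minimum variance readouts exist. The closed loop $G_*$ of any of them satisfies $G_*\circ f=f\circ\phi$ and
\begin{equation}
\label{eq:transverse}
\dist\left(DG_*^k(f(m))\bv,\ \ran J(\phi^k(m))\right)\leq C\theta^k\|\bv\|
\end{equation}
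for all $m\in M$, $\bv\in\R^N$, and $k\geq0$.
\end{proposition}

\noindent{\bf Reproducing an attractor.}
Fix a metric for the weak topology on the probability measures on $M$. We say that $(F,h)$ {\it $\epsilon$-reproduces} $\Lambda$ if there is an open set $\cU\supset f(\Lambda)$ with the following properties.
\begin{description}
\item[(R1) Stability.] $G(\cU)\subset\cU$, and some iterate of $G$ maps $\cU$ into a compact subset of $\cU$. Thus $\cA:=\bigcap_{t\geq0}G^t(\cU)$ is a compact attracting set. For every $\bx\in\cU$ there is an $\epsilon$-pseudo-orbit $(m_t)$ in $\Lambda$ such that $\|h(G^t(\bx))-\omega(m_t)\|\leq\epsilon$ for all $t\geq0$.
\end{description}
When $\Lambda$ is a hyperbolic attractor, we also require:
\begin{description}
\item[(R2) Conjugacy.] The shift on the space of two-sided orbits of $G$ in $\cA$ is topologically conjugate to $\phi|_\Lambda$. Every invariant measure on $\cA$ has $u$ positive and $N-u$ negative Lyapunov exponents.
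\item[(R3) Climate.] The sequences $(m_t)$ in (R1) can be taken to be true orbits. For Lebesgue almost every $\bx\in\cU$, all the limit points of $\frac1k\sum_{t<k}\delta_{m_t}$ are within $\epsilon$ of $\mu_\Lambda$.
\end{description}
If $G$ is injective, (R2) says that $G|_{\cA}$ itself is conjugate to $\phi|_\Lambda$. Since $\cU\supset f(\Lambda)$, the state enters $\cU$ when the system is driven for long enough by noiseless observations of an orbit in $\Lambda$. This is the usual way of initializing a forecast.

\section{The main results}

Consider the echo state network
\begin{equation}
\label{eq:esn}
F(\bx,z)=\tanh\left(gW\bx+\bC z+\bzeta\right),\qquad h(\bx)=\langle\bw,\bx\rangle.
\end{equation}
All the entries of $W$, $\bC$, and $\bzeta$ are independent centered Gaussians, with variance $1/N$ for $W$ and variance $1$ for $\bC$ and $\bzeta$. We write $\langle\bw,\bx\rangle:=N^{-1}\sum_iw_ix_i$ and $|\bw|^2:=\langle\bw,\bw\rangle$. The readout is obtained by ridge regression:
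\begin{equation}
\label{eq:ridge}
\bw_T:=\mathop{\rm argmin}_{\bw\in\R^N}\ \frac1T\sum_{t=1}^T\left(\langle\bw,\bx_t\rangle-\omega_+(m_t)\right)^2+\beta|\bw|^2.
\end{equation}
The data may be of either of two kinds.
\begin{description}
\item[One long orbit.] The states follow \eqref{eq:noisy} with $\Gamma=0$ and $\bx_0=0$, for a fixed $m_0$ whose orbit is equidistributed with respect to $\mu$.
\item[Many short orbits.] The points $m_t$ are independent with law $\mu$. The state $\bx_t$ is reached from $0$ by feeding in the $L$ entries of $\Phi(m_t)$, each with independent Gaussian noise of variance $\sigma^2$.
\end{description}

\begin{theorem}
\label{thm:esn}
Let $M$, $\phi$, and $\omega:M\to\R$ be real analytic, and suppose that the delay map $\Phi$ of length $L$ is an embedding. Let $\mu$ be thick and let $\Lambda\subset S$ be exponentially attracting. For every $p>0$ there is $a_0>0$ with the following property. Let $0<a\leq a_0$ and $\epsilon>0$, and set
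\[
g=N^{-p},\qquad\sigma=N^{-a},\qquad\beta=g^{2L-1}.
\]
Then, with probability tending to one over $(W,\bC,\bzeta)$ as $N\to\infty$, the following statements hold almost surely for all sufficiently large $T$.
\begin{description}
\item[(i)] The trained network \eqref{eq:esn}--\eqref{eq:ridge} $\epsilon$-reproduces $\Lambda$.
\item[(ii)] Its closed loop $G$ is a diffeomorphism onto its image. In particular, if $\Lambda$ is a hyperbolic attractor, then $G|_{\cA}$ is topologically conjugate to $\phi|_\Lambda$.
\end{description}
\end{theorem}

By Lemma \ref{lem:thick}, one orbit started at Lebesgue almost any point of the basin is enough data for transitive Anosov diffeomorphisms and for hyperbolic attractors with $\dim E^s=1$. The latter include all hyperbolic attractors of surfaces. Short orbits with uniformly distributed initial conditions are enough for every hyperbolic attractor in every dimension. With $\Lambda=M$ they also give (R1) without any hyperbolicity.

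The second result concerns a fixed state map and needs no analyticity. We call a family $\mathcal H\subset C^1(\R^N,\R^d)$ {\it regular} if it is bounded in the $C^1$ norm and the derivatives of its members have a common modulus of continuity.

\begin{theorem}
\label{thm:general}
Let $F$ be admissible, let its GS be an embedding, and let the noise be nondegenerate. Let $\mu$ be spanning, let $\Lambda\subset S$ be exponentially attracting, and let $\mathcal H$ be a regular family that contains a minimum variance readout. For every $\epsilon>0$ there is $\gamma>0$ such that, if $0<\sigma\leq\gamma$:
\begin{description}
\item[(i)] For every $h\in\mathcal H$ with $\cE_\sigma(h)\leq\inf_{\mathcal H}\cE_\sigma+\gamma\sigma$, the pair $(F,h)$ $\epsilon$-reproduces $\Lambda$.
\item[(ii)] If the orbit of $m_0$ is equidistributed with respect to $\mu$, then almost surely, for all large $T$, this applies to every least squares fit in $\mathcal H$ of the data \eqref{eq:noisy}.
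\end{description}
\end{theorem}

For instance, if $f$ and $\omega$ are $C^2$ and $P$ is $C^1$, then Whitney's extension theorem shows that any sufficiently large ball of $C^{1,1}(\R^N,\R^d)$ can serve as $\mathcal H$.

Both theorems are proved by showing that the trained readout is $C^1$-close to a minimum variance readout on a tube around $f(\Lambda)$, with an error in its values that is much smaller than the width of the tube. Proposition \ref{prop:stable} and a perturbation argument (Appendix \ref{app:pert}) then give the conclusions. For Theorem \ref{thm:general}, closeness follows from compactness (Appendix \ref{app:general}).

Theorem \ref{thm:esn} is harder because the dimension and the readout weights diverge. An input that is $j$ steps old affects the state at order $g^j$, while the ridge term allows weights of size at most $g^{1/2-L}$. We show in Appendix \ref{app:esn} that the readout can therefore use the last $L$ inputs almost freely and the older ones hardly at all. The problem becomes a regression on the delay line, over functions whose derivatives may be as large as a power of $1/\sigma$. Appendix \ref{app:tame} shows that this weak control is enough. That step applies equally to any other smooth autoregressive model.

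We point out what is not proved. The gain $g$ in Theorem \ref{thm:esn} tends to zero, although with an arbitrarily small exponent, and we give no bound on the required $T$. Learning from one orbit requires thickness, which we have verified only in the cases of Lemma \ref{lem:thick}. Finally, (R2) and (R3) rely on uniform hyperbolicity and so do not cover the Lorenz attractor.

\section{Illustration}

We show with an example that the noise cannot be dispensed with. Let $M=\{(z^1,z^2)\in\mathbb C^2:|z^1|=|z^2|=1\}$ and consider the Anosov map
\[
\phi(z^1,z^2)=\left((z^1)^3\,\overline{z^2},\ z^1\right),
\]
whose eigenvalues are $(3\pm\sqrt5)/2$. Let $\omega$ be the inclusion into $\mathbb C^2=\R^4$ and let $\mu$ be the Haar measure. For $\lambda\in\R$, define a linear state map on $\mathbb C^3$ by
\[
F_\lambda(\bx,\bz)=(z^1-\lambda e,\ z^2,\ e),\qquad e:=x^1+\lambda x^3-z^2.
\]
One checks that $A^2=0$ and that the columns of $B$ and $AB$ span the state space. The GS is the embedding $f(m)=(m,0)$. Hence Theorem \ref{thm:general} applies, with $\Gamma=0$, to every $F_\lambda$.

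The noiseless training pairs $(f(m),\omega_+(m))$ do not depend on $\lambda$. A method that sees only these pairs must therefore return the same readout for all $\lambda$. Let $h=(h^1,h^2)$ be any $C^1$ readout that fits them exactly. We claim that $f(M)$ is unstable for the closed loop when $\lambda$ is large.

Let $H^i$ be the derivative of $h^i$ at the fixed point $(1,1,0)$, and let $H^i_1$ be the partial derivative with respect to $x^1$. In the coordinates $(\tilde v^1,v^2,v^3)$, with $\tilde v^1=v^1+\lambda v^3$, the linearized closed loop at that point is
\[
(\tilde v^1,v^2,v^3)\longmapsto(H^1\bv,\ H^2\bv,\ \tilde v^1-H^2\bv),\qquad\bv=(\tilde v^1-\lambda v^3,v^2,v^3).
\]
Its matrix is $M_0+\lambda M_1$, where $M_1$ is block triangular with diagonal blocks $0$, $0$, and $H^2_1$. Since $h^2=x^1$ on $f(M)$, the block $H^2_1$ has the eigenvalue $1$. The closed loop thus has an eigenvalue $\lambda+o(\lambda)$, while the eigenvalues along $f(M)$ are smaller than $3$. For large $\lambda$ the strong unstable manifold of the fixed point leaves $f(M)$, which is therefore not Lyapunov stable.

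\appendix

\section{Proof of Lemma \ref{lem:thick}}

The first claim is clear. Let $\mu=\mu_\Lambda$, so that $S=\Lambda$. By the Gibbs property \cite{Bowen75}, the points of $\Lambda$ whose orbits follow that of $m$ within a fixed small distance for $|t|\leq k$ form a set of measure at least $C^{-1}e^{-Ck}$. This set lies in $B(m,C\theta^k)$, which gives (T1). Condition (T2) is obvious if $\Lambda=M$.

Suppose that $\dim E^s=1$. No $m\in\Lambda$ is isolated in $\Lambda\cap W^s_{\rm loc}(m)$. Otherwise, by the local product structure, a neighborhood of $m$ in $\Lambda$ would be an unstable disc. Such a disc contains at most one periodic point, whereas periodic points are dense in $\Lambda$. By compactness and the local product structure, there is then $\delta_0>0$ such that each $\Lambda\cap W^s_{\rm loc}(m)$ contains a point at distance at least $\delta_0$ from $m$.

Apply this at $\phi^{-k}(m)$ and iterate forward $k$ times. By bounded distortion along stable curves, we obtain a point of $\Lambda\cap W^s_{\rm loc}(m)$ whose distance to $m$ is comparable to $\|T\phi^k|_{E^s(\phi^{-k}(m))}\|$. These numbers tend to zero and their consecutive ratios are bounded below. So for every small $r$ there is such a point at a distance between $r/C$ and $r$. In addition, $W^u_{\rm loc}(m)\subset\Lambda$. Every linear form $\ell$ has norm at least $\|\ell\|/C$ on $E^s$ or on $E^u$, and (T2) follows. \quad$\blacksquare$

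\section{Proof of Lemma \ref{lem:lln}}

The differences $\Delta_t:=\bx_t-f(m_t)$ satisfy
\begin{equation}
\label{eq:delta}
\|\Delta_t\|\leq c\|\Delta_{t-1}\|+C\sigma(\|\bxi_t\|+\|\bxi'_t\|),
\end{equation}
so the time averages of $\|\Delta_t\|$ are almost surely bounded. Let $\bx_t^{(k)}$ be the state obtained by restarting \eqref{eq:noisy} from $f(m_{t-k})$ at time $t-k$. Then $\|\bx_t-\bx^{(k)}_t\|\leq c^k\|\Delta_{t-k}\|$.

Let $\psi$ be bounded and Lipschitz. The variables $\psi(\bx^{(k)}_t,\omega_+(m_t))$ are independent along each residue class modulo $k$, and their expectation is a continuous function $\psi^{(k)}$ of $m_t$. By the strong law of large numbers, their averages converge almost surely to $\int\psi^{(k)}d\mu$. As $k\to\infty$, this tends to $\E\,\psi(X,\omega_+(m))$. It suffices to apply this to a countable convergence-determining family of functions $\psi$. \quad$\blacksquare$

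\section{Proof of Proposition \ref{prop:stable}}

The map $K$ is continuous, $KJ=D\omega_+$, and $f$ is bi-Lipschitz. Therefore
\[
\omega_+(m')-\omega_+(m)-K(m)(f(m')-f(m))=o(\|f(m')-f(m)\|)
\]
uniformly. Whitney's extension theorem \cite{Whitney34} and a cutoff give $h_*$. The identity $G_*\circ f=f\circ\phi$ is \eqref{eq:gs}, and $DG_*\circ f=A+BK$.

We prove \eqref{eq:transverse} by duality. Fix $m\in M$, and let a subscript $j$ on $A,B,K,J,P$ denote evaluation at $\phi^{-j}(m)$. Take a row vector $\eta_0$ with $\eta_0J_0=0$ and set
\begin{equation}
\label{eq:eta}
\eta_{j+1}:=\eta_jA_{j+1}+(\eta_jB_{j+1})K_{j+1}.
\end{equation}
We must show that $\|\eta_k\|\leq C\theta^k\|\eta_0\|$.

Since $DG_*$ preserves the tangent spaces of $f(M)$, we have $\eta_jJ_j=0$ for all $j$. Write $[\eta]_j:=\eta P_j\eta^\top$. By \eqref{eq:orth}, the vectors $\eta_{j+1}$ and $(\eta_jB_{j+1})K_{j+1}$ are orthogonal for $P_{j+1}$. Their difference is $\eta_jA_{j+1}$, so $[\eta_jA_{j+1}]_{j+1}\geq[\eta_{j+1}]_{j+1}$. Together with \eqref{eq:cov}, this gives the key inequality
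\begin{equation}
\label{eq:lyap}
[\eta_j]_j\ \geq\ [\eta_jA_{j+1}]_{j+1}+\|\eta_jB_{j+1}\|^2\ \geq\ [\eta_{j+1}]_{j+1}+\|\eta_jB_{j+1}\|^2.
\end{equation}
Summing over $j$, we get $\sum_j\|\eta_jB_{j+1}\|^2\leq C\|\eta_0\|^2$. By \eqref{eq:eta}, $\|\eta_{j+1}\|\leq c\|\eta_j\|+C\|\eta_jB_{j+1}\|$ with $c<1$. Hence $\sum_j\|\eta_j\|^2\leq C_1\|\eta_0\|^2$, with $C_1>1$ independent of $m$.

Apply this bound starting from $\eta_k$. The tails $s_k:=\sum_{j\geq k}\|\eta_j\|^2$ satisfy $s_k\leq C_1(s_k-s_{k+1})$, and so $\|\eta_k\|^2\leq s_k\leq C_1(1-1/C_1)^k\|\eta_0\|^2$. \quad$\blacksquare$

\section{Perturbations of a minimum variance closed loop}
\label{app:pert}

The arguments in this appendix are standard in hyperbolic dynamics \cite{Bowen75,Young90}. We give them because we need them for noninvertible maps, on thin tubes, and uniformly in the dimension.

Let $f:M\to\R^n$ and $G_*$ be as in Proposition \ref{prop:stable}, and let $\Lambda$ be exponentially attracting. Let $Y$ be any finite-dimensional normed space. Give $\mathcal X:=\R^n\times Y$ the norm $\|\bx\|+\|\by\|_Y$, identify $\R^n$ with $\R^n\times\{0\}$, and set $G_0(\bx,\by):=G_*(\bx)$. Write $\rho(\bp):=\dist(\bp,f(\Lambda))$ and $U_r:=\{\rho<r\}$. A $C^1$ map $G:U_r\to\mathcal X$ is a {\it $(\delta,r)$-perturbation} if
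\[
0<r\leq\delta,\qquad\|G-G_0\|\leq\delta r,\qquad\|DG-DG_0\|\leq\delta\quad\text{on }U_r.
\]

\begin{proposition}
\label{prop:pert}
For every $\epsilon>0$ there is $\delta>0$, independent of $Y$, such that every $(\delta,r)$-perturbation $G$ has the following properties.
\begin{description}
\item[(i)] There is a forward invariant open set $\cU$, with $U_{\delta r}\subset\cU\subset U_r$, that some iterate of $G$ maps into a compact subset of $\cU$. For each $\bp\in\cU$ there is an $\epsilon$-pseudo-orbit $(m_t)$ in $\Lambda$ with $\|G^t(\bp)-f(m_t)\|<r$ for all $t\geq0$.
\end{description}
If $\Lambda$ is a hyperbolic attractor, then also:
\begin{description}
\item[(ii)] One can take $m_t=\phi^t(m(\bp))$. The shift on the two-sided orbits in $\cU$ is conjugate to $\phi|_\Lambda$. Every invariant measure in $\cU$ has $u$ positive Lyapunov exponents, and the others are negative.
\item[(iii)] Let $\mathcal B$ be the set of $\bp\in\cU$ for which some limit of the empirical measures of the orbit of $m(\bp)$ is farther than $\epsilon$ from $\mu_\Lambda$. Then $G(\mathcal B)\subset\mathcal B$. Let $\iota$ be a $C^1$ map from a Euclidean space to $\mathcal X$ such that $\iota(\bx_0)=G^j(\bp)$ and $\ran D\iota(\bx_0)\supset\ran DG^j(\bp)$, for some $\bp\in\cU$ and $j\geq0$. Then $\iota^{-1}(\mathcal B)$ is Lebesgue null in a neighborhood of $\bx_0$.
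\end{description}
\end{proposition}

\noindent{\bf Proof. (i)} We first find $k\geq1$ such that $\rho(G_0^k(\bp))\leq\rho(\bp)/2$ whenever $\rho(\bp)$ is small. It suffices to treat $\bp=f(m_0)+\bv\in\R^n$, with $m_0\in\Lambda$ and $\|\bv\|=\rho(\bp)$. For fixed $k$ and small enough $\bv$, Taylor's formula and \eqref{eq:transverse} give points $m_j\in M$ with
\[
\|G_*^j(\bp)-f(m_j)\|\leq C\theta^j\|\bv\|,\qquad j\leq k,
\]
where $C$ does not depend on $k$. Since $G_*$ is Lipschitz and $f$ is bi-Lipschitz, $\dist(m_{j+1},\phi(m_j))\leq C\theta^j\|\bv\|$.

Choose $k_0$ such that $\phi^{k_0}$ at least halves small distances to $\Lambda$, and let $V(m):=\sum_{i<k_0}\dist(\phi^i(m),\Lambda)$. This function is Lipschitz and comparable to $\dist(\cdot,\Lambda)$. After enlarging $\theta$, it satisfies $V\circ\phi\leq\theta V$ near $\Lambda$. Hence $V(m_{j+1})\leq\theta V(m_j)+C\theta^j\|\bv\|$, and so $\rho(G_*^k(\bp))\leq Ck\theta^k\|\bv\|$. We fix $k$ with $Ck\theta^k\leq1/2$.

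Now fix a small $\kappa>0$ and take $\delta$ much smaller than $\kappa$. If $\rho(\bp)\leq\kappa r$, then by induction $G^j(\bp)\in U_r$ and $\|G^j(\bp)-G_0^j(\bp)\|\leq C\delta r$ for $j\leq k$. In particular, $\rho(G^k(\bp))\leq\frac34\kappa r$. The set
\[
\cU:=\{\bp:\ G^j(\bp)\in U_{\kappa r}\text{ for }0\leq j<k\}
\]
therefore has the stated properties. If $f(m_t)$ is a point of $f(\Lambda)$ nearest to $G^t(\bp)$, then $(m_t)$ is a $C\kappa r$-pseudo-orbit.

\medskip

\noindent{\bf (ii)} If $\kappa$ is small enough, shadowing shows that every forward or two-sided orbit in $\cU$ stays within $r/4$ of $f(\phi^t(m))$ for some $m\in\Lambda$. This defines $m(\bp)$, which we choose measurably.

For $m\in\Lambda$, let $E(m):=J(m)E^u(m)$ and $E'(m):=E(m)^\perp\times Y$. In the splitting $\mathcal X=E\oplus E'$,
\begin{equation}
\label{eq:block}
DG_0(f(m))=\begin{pmatrix}\mathsf a&\mathsf b\\0&\mathsf d\end{pmatrix}.
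\end{equation}
The cocycle induced on $\R^n/E$ contracts exponentially on the invariant subbundle $\ran J/E\simeq E^s$, and by \eqref{eq:transverse} also on the quotient by this subbundle. So it contracts exponentially. We may thus choose continuous norms on $E$ and $E^\perp$ for which $\|\mathsf a^{-1}\|\leq\theta$ and $\|\mathsf d\|\leq\theta$. On the ball $B(f(m),r)$, the derivative $DG$ differs from \eqref{eq:block} by at most a number $\delta'$ that tends to zero with $\delta$.

A sequence $f(\phi^t(m))+\bv_t$, $t\in\mathbb Z$, is an orbit of $G$ exactly when
\[
\bv_{t+1}-DG_0(f(\phi^t(m)))\bv_t=R_t(\bv_t),
\]
where $\|R_t(0)\|\leq\delta r$ and $R_t$ is $\delta'$-Lipschitz on the ball of radius $r$. By \eqref{eq:block}, the left hand side is an invertible operator on $\ell^\infty(\mathbb Z,\mathcal X)$: one solves forward in $E'$ and then backward in $E$. The norm of the inverse is bounded independently of $m$ and $Y$. The Contraction-Mapping Principle gives a unique solution of norm at most $r/2$. Its norm is at most $C\delta r$, so the orbit lies in $\cU$.

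This defines an equivariant map from $\Lambda$ to the two-sided orbits in $\cU$. It is continuous by uniqueness and compactness, injective by expansiveness, and surjective by shadowing and uniqueness. It is therefore a conjugacy.

Consider next the cones $\mathcal K_\alpha(m):=\{\bv+\bv'\in E\oplus E':\|\bv'\|\leq\alpha\|\bv\|\}$. Let $\eta>0$. If $\alpha$ is small, and then $\delta'$ is small, every linear map within $\delta'$ of \eqref{eq:block} has the following properties.
\begin{itemize}
\item It maps $\mathcal K_\alpha(m)$ into $\mathcal K_\alpha(\phi(m))$, and likewise for $\mathcal K_{\alpha/4}$. It uniformly expands the $E$-components of vectors in these cones.
\item On any $u$-plane in $\mathcal K_\alpha(m)$ its Jacobian, measured by $E$-components, is at least $e^{-\eta}|\det\mathsf a|$.
\item The map induced between the quotients by such a plane and by its image, both identified with $E'$, has norm at most $\theta+C(\alpha+\delta')<1$.
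\end{itemize}
The first and third properties give the statement on Lyapunov exponents.

\medskip

\noindent{\bf (iii)} Two orbits in $\Lambda$ that stay close for all $t\geq0$ are forward asymptotic, so $G(\mathcal B)\subset\mathcal B$. Write $\psi_k:=\sum_{t<k}\psi\circ\phi^t$. There are $\epsilon'>0$ and finitely many $\psi\in C^0(\Lambda)$ with $\int\psi\,d\mu_\Lambda=0$ such that, for every $\bp'\in\mathcal B$, one of them satisfies $\psi_k(m(\bp'))\geq k\epsilon'$ for infinitely many $k$.

Fix such a $\psi$. By upper semicontinuity of the entropy, the equilibrium states of $\varphi+\tau\psi$ converge to $\mu_\Lambda$ as $\tau\to0$. Hence the pressure of $\varphi+\tau\psi$ is at most $\tau\epsilon'/4$ for some $\tau>0$. We take $\eta\leq\tau\epsilon'/4$ for all these $\psi$, and this determines $\alpha$ and $\delta$.

Let $m_*:=\phi^j(m(\bp))$. The $u$-plane $DG^j(\bp)E(m(\bp))$ lies in $\mathcal K_{\alpha/4}(m_*)$, and it is the image under $D\iota(\bx_0)$ of a $u$-plane. Slice a small ball around $\bx_0$ parallel to the latter. The map $\iota$ sends each slice diffeomorphically onto a disc $\mathcal D\subset\cU\cap B(f(m_*),r)$ whose chords lie in $\mathcal K_{\alpha/2}(m_*)$. By Fubini's theorem, it suffices to show that $\mathcal B\cap\mathcal D$ has zero $u$-dimensional volume.

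For $m\in\Lambda$, let $\mathcal D(m,k)$ consist of the points $\bp'\in\mathcal D$ with $G^t(\bp')\in B(f(\phi^t(m)),r)$ for $0\leq t<k$. If this set is nonempty, then $m$ is within $Cr$ of $m_*$, so the chords of $\mathcal D$ lie in $\mathcal K_\alpha(m)$. The difference of two orbits in these balls evolves by averages of $DG$ along segments, to which the three properties above apply. Thus $G^{k-1}$, followed by the projection on $E$, is injective on $\mathcal D(m,k)$. It has bounded image and Jacobian at least $C^{-1}e^{-k\eta-\varphi_k(m)}$. Therefore
\[
{\rm vol}\,\mathcal D(m,k)\leq Ce^{k\eta+\varphi_k(m)}.
\]
Choose $r'>0$ such that, over distances at most $r'$, $f$ varies by less than $r/4$ and $\psi$ by less than $\epsilon'/4$. Let $\Sigma_k\subset\Lambda$ be a maximal $(k,r')$-separated set. Any $\bp'\in\mathcal D$ with $\psi_k(m(\bp'))\geq k\epsilon'$ belongs to $\mathcal D(m,k)$ for some $m\in\Sigma_k$ with $\psi_k(m)\geq3k\epsilon'/4$. By the definition of pressure, for large $k$ the volume of these points is at most
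\[
Ce^{k\eta-3k\tau\epsilon'/4}\sum_{m\in\Sigma_k}e^{\varphi_k(m)+\tau\psi_k(m)}\leq Ce^{k\tau\epsilon'(1/4-3/4+1/3)}=Ce^{-k\tau\epsilon'/6}.
\]
The Borel--Cantelli lemma concludes the proof. \quad$\blacksquare$

\section{Proof of Theorem \ref{thm:general}}
\label{app:general}

\noindent{\bf (i)} Consider the solution of \eqref{eq:noisy} started in the infinite past. By \eqref{eq:delta}, $\Delta_t=O(\sigma)$ in $L^4$. Let $Z_t$ be the $L^2$-bounded solution of
\[
Z_t=A(m_{t-1})Z_{t-1}+B(m_{t-1})\bxi_t+\Gamma\bxi'_t.
\]
Given $m$, the vector $Z_0$ is centered with covariance $P(m)$. Since $F$ has bounded second derivatives,
\[
\|\Delta_t-\sigma Z_t\|\leq c\|\Delta_{t-1}-\sigma Z_{t-1}\|+C(\|\Delta_{t-1}\|^2+\sigma^2\|\bxi_t\|^2),
\]
and hence $X=f(m)+\sigma Z_0+O(\sigma^2)$ in $L^2$. As $\mathcal H$ is regular, we obtain, uniformly for $h\in\mathcal H$,
\begin{equation}
\label{eq:expansion}
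\cE_\sigma(h)=\left(\|h\circ f-\omega_+\|^2_{L^2(\mu)}+\sigma^2\int\tr\left(K_hPK_h^\top\right)d\mu\right)^{1/2}+o(\sigma),
\end{equation}
where $K_h:=Dh\circ f$. The second term is the penalty used in \cite{Bishop95,Wikner24}.

Let $h_*\in\mathcal H$ be a minimum variance readout. If the claim fails, there are $\sigma_i\to0$ and $h_i\in\mathcal H$ such that $\cE_{\sigma_i}(h_i)\leq\cE_{\sigma_i}(h_*)+o(\sigma_i)$ and $(F,h_i)$ does not $\epsilon$-reproduce $\Lambda$. By the Arzel\`a--Ascoli theorem, we may assume that $h_i\to h$ in $C^1$ on compact sets. Then \eqref{eq:expansion} gives
\[
h\circ f=\omega_+\ \text{ on }S,\qquad\int\tr(K_hPK_h^\top)\,d\mu\leq\int\tr(KPK^\top)\,d\mu.
\]
Since $\mu$ is spanning, $(K_h-K)J=0$ on $S$. By \eqref{eq:orth}, on $S$ we have
\[
\tr(K_hPK_h^\top)=\tr(KPK^\top)+\tr\left((K_h-K)P(K_h-K)^\top\right).
\]
As $P$ is positive definite, $K_h=K$ on $S$. Thus $h_i-h_*$ and its derivative tend to zero uniformly on $f(\Lambda)$.

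Given $\delta>0$, the common modulus of continuity provides an arbitrarily small $r>0$ such that the closed loop of $h_i$ is a $(\delta,r)$-perturbation, with $Y=\{0\}$, for all large $i$. Apply Proposition \ref{prop:pert}, with $\iota$ the identity and $j=0$. The output $h_i(G^t(\bx))$ is within $Cr$ of $\omega(\phi(m_t))$. So $(F,h_i)$ $\epsilon$-reproduces $\Lambda$ if $\delta$ is small, which is a contradiction.

\medskip

\noindent{\bf (ii)} The functions $(\bx,\bz)\mapsto\|h(\bx)-\bz\|^2$, $h\in\mathcal H$, are uniformly bounded and uniformly Lipschitz on $\R^N\times\omega(M)$. By Lemma \ref{lem:lln}, the mean square training error converges to $\cE_\sigma(h)^2$ uniformly on $\mathcal H$. Hence (i) applies to its minimizers for large $T$. \quad$\blacksquare$

\section{Smooth almost minimizers on the delay line}
\label{app:tame}

From now on we assume the hypotheses of Theorem \ref{thm:esn}. The symbols $X=\Phi(m)+\sigma\bxi$ and $\cE_\sigma$ refer to the delay line, with $\bxi$ standard Gaussian in $\R^L$. Let ${\rm pr}$ be the nearest point projection onto $\Phi(M)$. Fix $h_*\in C_c^\infty(\R^L)$ equal to $\omega_+\circ\Phi^{-1}\circ{\rm pr}$ near $\Phi(M)$. It is a minimum variance readout for the delay line, and it is analytic near $\Phi(M)$.

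The first step in the next proof is the local Markov inequality of Jonsson and Wallin \cite{JW84}.

\begin{lemma}
\label{lem:interp}
For every integer $s\geq2$ there are $C_s,r_s>0$ such that, for all $v\in C^s(M)$ and $0<r\leq r_s$,
\[
\sup_S\left(|v|+\|Dv\|\right)\leq C_s\left(r^{-1-b/2}\|v\|_{L^2(\mu)}+r^{s-1}\|v\|_{C^s}\right).
\]
\end{lemma}

\noindent{\bf Proof.} For $m\in S$, let $S_{m,r}$ be the set of $\bv$ in the closed unit ball of $T_mM\simeq\R^q$ such that $\exp_m(r\bv)\in S$. We claim that, for small $r$, the supremum of a polynomial of degree less than $s$ over the unit ball is at most a constant times its supremum over $S_{m,r}$.

If not, compactness gives a nonzero polynomial $Q$ that vanishes on a Hausdorff limit $S_\infty\ni0$ of sets $S_{m_i,r_i}$ with $r_i\to0$. Condition (T2) passes to the limit at the points of $S_\infty$ in the open unit ball. It implies that a polynomial that vanishes at all those points has zero gradient there. By induction, all the derivatives of $Q$ vanish at $0$, a contradiction.

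Now let $Q$ be the Taylor polynomial of degree $s-1$ of $v(\exp_m(r\,\cdot))$, and let $\mathcal M$ be the supremum of $|Q|$ over the unit ball. By the claim and the equivalence of norms on polynomials, $|Q|\geq\mathcal M/C$ on a ball of radius $1/C$ centered at a point of $S_{m,r}$. By (T1), the image of that ball has measure at least $r^b/C$. Hence $\mathcal M\leq C(r^{-b/2}\|v\|_{L^2(\mu)}+r^s\|v\|_{C^s})$. Finally, $|v(m)|+\|Dv(m)\|\leq C\mathcal M/r$. \quad$\blacksquare$

\begin{proposition}
\label{prop:tame}
Fix $\lambda\geq0$ and constants $C_0,C_1,\ldots$. Let $\sigma$ be small enough and let $h\in C^\infty(\R^L)$ satisfy
\[
\cE_\sigma(h)\leq\cE_\sigma(h_*)+C_0\sigma^2,\qquad\|h\|_{C^s}\leq C_s\sigma^{-\lambda}\quad\text{for all }s\geq1.
\]
Then $|h-h_*|+\sigma\|Dh-Dh_*\|\leq C\sigma^{4/3}$ at all points within distance $\sigma$ of $\Phi(S)$, with $C$ independent of $h$ and $\sigma$.
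\end{proposition}

\noindent{\bf Proof.} Suppose that a function $v$ on $M$ satisfies $\|v\|_{C^s}=O(\sigma^{-\lambda})$ for each $s$. Lemma \ref{lem:interp}, with $r^{1+b/2}=\sigma^{1/10}$ and $s$ large, gives
\begin{equation}
\label{eq:interp}
\sup_S\left(|v|+\|Dv\|\right)\leq C\left(\sigma^{-1/10}\|v\|_{L^2(\mu)}+\sigma^2\right).
\end{equation}
Let $e:=h-h_*$, $\mathcal N:=\|e(X)\|_{L^2}$, and $\mathcal R:=h_*(X)-\omega_+(m)$. Since $\cE_\sigma(h_*)\leq C\sigma$, the first hypothesis gives
\begin{equation}
\label{eq:basic}
\mathcal N\leq C\sigma,\qquad\mathcal N^2\leq2\left|\E[e(X)\mathcal R]\right|+C\sigma^3.
\end{equation}

The gradient of $h_*$ is tangent to $\Phi(M)$, so $\nabla h_*(\Phi(m))=D\Phi(m)\bv(m)$ for a bounded vector field $\bv$ on $M$. Thus $\mathcal R=\sigma\,\bxi\cdot D\Phi(m)\bv(m)+O(\sigma^2\|\bxi\|^2)$. Let $\bar e(m):=\E[e(\Phi(m)+\sigma\bxi)]$, with $m$ held fixed. Gaussian integration by parts yields
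\[
\E[e(X)\mathcal R]=\sigma^2\int D\bar e(m)\bv(m)\,d\mu(m)+O(\sigma^2\mathcal N).
\]
Only a derivative along $M$ appears here. Since $\|\bar e\|_{L^2(\mu)}\leq\mathcal N\leq C\sigma$, inequality \eqref{eq:interp} bounds it by $C\sigma^{9/10}$. Then \eqref{eq:basic} improves to $\mathcal N\leq C\sigma^{29/20}$.

Fix an integer $k\geq\lambda+2$ and set $v_\alpha:=\sigma^{|\alpha|}(\partial^\alpha e)\circ\Phi$ for $|\alpha|<k$. By Taylor's formula,
\begin{equation}
\label{eq:taylor}
e(\Phi(m)+\sigma\bxi)=\sum_{|\alpha|<k}v_\alpha(m)\frac{\bxi^\alpha}{\alpha!}+O(\sigma^2\|\bxi\|^k).
\end{equation}
The Gaussian $L^2$ norm of a polynomial of degree less than $k$ controls its coefficients, so $\|v_\alpha\|_{L^2(\mu)}\leq C\sigma^{29/20}$. By \eqref{eq:interp}, $|v_\alpha|\leq C\sigma^{27/20}\leq C\sigma^{4/3}$ on $S$. The result follows from \eqref{eq:taylor} and the corresponding expansion of $\sigma De$, for $\|\bxi\|\leq1$. \quad$\blacksquare$

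\section{Proof of Theorem \ref{thm:esn}}
\label{app:esn}

Let $R:=\|\omega\|_\infty+2$ and $\mathcal Q:=[-R,R]^L$. Fix a finite union of closed cubes $\mathcal T\subset\mathcal Q$ that is a neighborhood of $\Phi(M)$ and near which $h_*$ is analytic. For $\bz\in\R^L$ and $\by\in\R^N$, define
\[
\Xi_0(\bz,\by):=\by,\qquad\Xi_j(\bz,\by):=F(\Xi_{j-1}(\bz,\by),z_j),\quad1\leq j\leq L.
\]
The symbol $\odot$ is the componentwise product, and $\partial^\alpha$ denotes derivatives in $\bz$. Note that $|\bv|\leq\|\bv\|_\infty\leq\sqrt N|\bv|$. Constants do not depend on $N$, which is always taken large. We need two lemmas.

\begin{lemma}
\label{lem:neuron}
Let $\psi$ be $\tanh$ or $\tanh'$, and let $\mathsf c,\zeta$ be independent standard Gaussian variables. For every $B_1>0$ there is $B_2>0$ such that, for all $n\geq1$ and $0\leq k\leq n$, there is a measurable $\chi:\R^2\to\R$ with
\[
|\chi|\leq e^{B_2n},\qquad\sup_{|z|\leq R}\left|\E[\chi(\mathsf c,\zeta)\psi(\mathsf cz+\zeta)]-z^k\right|\leq e^{-B_1n}.
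\]
\end{lemma}

\noindent{\bf Proof.} The derivative $\tanh^{(l)}$ is a polynomial in $\tanh$ of degree $l+1$ with leading coefficient $\pm l!$. By Chebyshev's lower bound for monic polynomials, $|\tanh^{(l)}|\geq2\cdot l!\,4^{-l-1}$ at some point where $|\tanh|\leq1/2$. Since $|\tanh|\leq2$ on the strip $|{\rm Im}\,v|\leq1$, we also have $|\tanh^{(l+1)}|\leq2(l+1)!$ on $\R$. So there is an interval $I\subset[-1,1]$ of length $4^{-l-1}/(l+1)$ on which $|\tanh^{(l)}|\geq l!\,4^{-l-1}$.

Take $l=k$ if $\psi=\tanh$, and $l=k+1$ otherwise. The function $\bar\psi(v):=|I|^{-1}\int_I\psi(v+\zeta)\,d\zeta$ is holomorphic and bounded by $5$ on the unit disc. Its $k$th Taylor coefficient $c_k$ satisfies $|c_k|\geq4^{-k-2}$.

For $n'\geq n$, let $Q$ be the polynomial of degree at most $n'$ with $\int_{-1}^1Q(t)t^j\,dt=\delta_{jk}$ for $j\leq n'$. The coefficients of the $i$th Legendre polynomial are at most $(1+\sqrt2)^i$ in absolute value, so expanding $Q$ in that basis gives $|Q|\leq C3^{n'}$ on $[-1,1]$. With $\lambda:=1/(6R)$ and $|z|\leq R$,
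\[
\int_{-1}^1Q(t)\bar\psi(\lambda tz)\,dt=c_k\lambda^kz^k+O(2^{-n'}).
\]
On $[-\lambda,\lambda]\times I$, let $\chi(\mathsf c,\zeta)$ be $Q(\mathsf c/\lambda)/(c_k\lambda^{k+1}|I|)$ divided by the density of $(\mathsf c,\zeta)$. Let $\chi=0$ elsewhere. Both bounds hold when $n'$ is a large enough multiple of $n$. \quad$\blacksquare$

\begin{lemma}
\label{lem:network}
There is $a_0\in(0,p/8)$ such that, if $0<a\leq a_0$, the following holds with probability tending to one. We have $\|W\|\leq3$ and $\|\bC\|_\infty\leq\log N$, and:
\begin{description}
\item[(i)] There is a smooth map $\tilde\Xi:\R^L\to[-1,1]^N$ with $\|\partial^\alpha\tilde\Xi\|_\infty\leq C_\alpha(\log N)^{|\alpha|}$ for all $\alpha$, and
\[
\left|\partial^\alpha\left(\Xi_L(\bz,\by)-\tilde\Xi(\bz)\right)\right|\leq Cg^L(1+|\by|)\log N\qquad\text{for }|\alpha|\leq1,\ \bz\in\mathcal Q,\ \by\in\R^N.
\]
\item[(ii)] There is $\bw_*$ with $\sqrt\beta\,|\bw_*|\leq\sigma^2$ and $|\langle\bw_*,\tilde\Xi\rangle-h_*|\leq3\sigma^2$ on $\mathcal T$.
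\end{description}
\end{lemma}

\noindent{\bf Proof.} The bounds on $W$ and $\bC$ are standard \cite{Vershynin18}.

\smallskip

\noindent{\it Step 1: polynomial approximation.} A function that is analytic near $\mathcal T$ is approximated on $\mathcal T$ by polynomials at a geometric rate in the degree \cite{Siciak62}. So there is a polynomial $\sum_{\mathbf k}c_{\mathbf k}\bz^{\mathbf k}$, of degree at most $n:=\lceil C\log(1/\sigma)\rceil$, within $\sigma^2$ of $h_*$ on $\mathcal T$. It is bounded on a cube, and hence $\sum|c_{\mathbf k}|\leq e^{Cn}$.

Let $\chi_{j,k}$ be given by Lemma \ref{lem:neuron}, with $\psi=\tanh$ for $j=1$ and $\psi=\tanh'$ for $j\geq2$. Let $\mathsf q_{j,k}(z)$ be the expectation in that lemma. If $B_1$ is large enough, then
\begin{equation}
\label{eq:poly}
\Big|\sum_{\mathbf k}c_{\mathbf k}\prod_{j=1}^L\mathsf q_{j,k_j}(z_j)-h_*(\bz)\Big|\leq2\sigma^2\quad\text{on }\mathcal T.
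\end{equation}
Both $\sum|c_{\mathbf k}|$ and $|\chi_{j,k}|$ are at most $\Theta:=\sigma^{-B_3}$, where $B_3$ does not depend on $a$. Set $\nu:=\min\{p,1\}/(40L)$ and choose $a_0$ so that
\begin{equation}
\label{eq:a0}
a_0\left((L+1)B_3+2\right)<\nu.
\end{equation}

\smallskip

\noindent{\it Step 2: revealing $W$ on small subspaces.} We use the Gaussian conditioning technique of \cite{Bolthausen14,BM11}. Take an $N^{-\nu}$-dense grid in $\mathcal Q$ with $O(N^{L\nu})$ points, and an integer $s$ with $\nu(s-1)>pL+1$. Let $\bchi_{j,k}$ be the vector with entries $\chi_{j,k}(\bC_i,\bzeta_i)$, and let $\btau(z):=\tanh'(\bC z+\bzeta)$.

We define subspaces $V_j$, with orthogonal projections $\Pi_j$, by recursion. Start with $V_0:=\{0\}$, $\tilde\Xi_1=\bpi_1:=\tanh(\bC z_1+\bzeta)$, and $\bu_1^{\mathbf k}:=\bchi_{1,k_1}$. For $j\geq2$ set
\[
\tilde\Xi_j:=F(\Pi_{j-1}\tilde\Xi_{j-1},z_j),\qquad
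\bpi_j:=\btau(z_j)\odot W\bpi_{j-1},\qquad
\bu_j^{\mathbf k}:=(1-\Pi_{j-1})\left(\bchi_{j,k_j}\odot W\bu^{\mathbf k}_{j-1}\right).
\]
For $j\geq1$, let $V_j$ be spanned by $V_{j-1}$, by all the $\bu_j^{\mathbf k}$, and by the values at grid points of $\bpi_j$ and of $\partial^\alpha\tilde\Xi_j$, $|\alpha|<s$. Then $\dim V_L\leq N^{2L\nu}$.

Let $\mathcal F_j$ be the $\sigma$-algebra generated by $\bC,\bzeta,W\Pi_1,\ldots,W\Pi_{j-1}$. By induction, $V_j$ and the vectors that span it are $\mathcal F_j$-measurable. The restrictions of a Gaussian matrix to orthogonal subspaces are independent. It follows, again by induction, that conditionally on $\mathcal F_j$ the matrix $W$ maps $\mathcal F_j$-measurable orthonormal vectors of $V_{j-1}^\perp$ to independent standard Gaussian vectors.

Apply this to orthonormal bases of the spaces $V_j\cap V_{j-1}^\perp$. With probability tending to one, all the entries of their images are at most $\log N$ in absolute value. Then
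\begin{equation}
\label{eq:sup}
\|gW\bv\|_\infty\leq gN^{L\nu}(\log N)|\bv|\leq g^{1/2}|\bv|\qquad\text{for all }\bv\in V_L.
\end{equation}

\smallskip

\noindent{\it Step 3: proof of (i).} The chain rule and \eqref{eq:sup} give $\|\partial^\alpha\tilde\Xi_j\|_\infty\leq C_\alpha(\log N)^{|\alpha|}$ on $\R^L$. Taylor expansion at the nearest grid point then shows that
\begin{equation}
\label{eq:near}
|(1-\Pi_j)\partial^\alpha\tilde\Xi_j|\leq g^L/N\qquad\text{on }\mathcal Q,\text{ for }|\alpha|\leq1.
\end{equation}
Let $\br_j$ and $\tilde\br_j$ be the arguments of $\tanh$ in $\Xi_j$ and $\tilde\Xi_j$. With $\tilde\Xi_0:=0$, we have $\br_j-\tilde\br_j=gW(\Xi_{j-1}-\Pi_{j-1}\tilde\Xi_{j-1})$. By induction,
\begin{equation}
\label{eq:compare}
|\Xi_j-\tilde\Xi_j|\leq|\br_j-\tilde\br_j|\leq C\left(g^j|\by|+g^L/N\right)\qquad\text{on }\mathcal Q.
\end{equation}
For a first derivative $\partial$,
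\[
\partial(\Xi_j-\tilde\Xi_j)=\tanh'(\br_j)\odot\partial(\br_j-\tilde\br_j)+\left(\tanh'(\br_j)-\tanh'(\tilde\br_j)\right)\odot\partial\tilde\br_j,
\]
and $\|\partial\tilde\br_j\|_\infty\leq C\log N$. The same induction bounds $|\partial(\Xi_j-\tilde\Xi_j)|$ by $C(g^j|\by|+g^L/N)\log N$. This proves (i), with $\tilde\Xi:=\tilde\Xi_L$.

\smallskip

\noindent{\it Step 4: isolating the oldest input.} Take $\by=0$ and $\bz\in\mathcal Q$. By \eqref{eq:sup}--\eqref{eq:compare}, every state reached from $0$ in $j\leq L$ steps with inputs in $[-R,R]$ is within $Cg^L/N$ of $V_j$, and its image under $gW$ has entries at most $2g^{1/2}$ in absolute value.

Let $\bar\Xi_j$ be the state reached from $0$ with the inputs $z_2,\ldots,z_j$, so that $\bar\Xi_1=0$. The Mean Value Theorem gives
\[
\Xi_j-\bar\Xi_j=\left(\btau(z_j)+O(g^{1/2})\right)\odot gW(\Xi_{j-1}-\bar\Xi_{j-1}),\qquad j\geq2,
\]
where the error is entrywise. Hence $|\Xi_L-\bar\Xi_L-g^{L-1}\bpi_L|\leq Cg^{L-1/2}$. Now $\bar\Xi_L$ is within $Cg^L$ of $V_{L-1}$, while $\bu_L^{\mathbf k}$ is orthogonal to $V_{L-1}$. Also $|\bu^{\mathbf k}_j|\leq C\Theta^j$ and $|\bpi_j|\leq C$. Therefore
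\begin{equation}
\label{eq:oldest}
g^{1-L}\langle\bu_L^{\mathbf k},\tilde\Xi\rangle=\langle\bu_L^{\mathbf k},\bpi_L\rangle+O(\Theta^Lg^{1/2})\qquad\text{on }\mathcal Q.
\end{equation}

\smallskip

\noindent{\it Step 5: proof of (ii).} Fix $\mathbf k$, a grid point $\bz$, and $j\geq2$. Abbreviate $\bu:=\bu^{\mathbf k}_{j-1}$, $\bchi:=\bchi_{j,k_j}$, and $\btau:=\btau(z_j)$. Write $\bu=|\bu|\mathbf e$ with $\mathbf e$ a unit vector in $V_{j-2}^\perp$, and let $\bpi^\perp$ be the component of $\bpi_{j-1}$ orthogonal to $\mathbf e$. By Step 2, $\bgamma:=W\mathbf e$ is a standard Gaussian vector independent of the pair $(\mathcal F_{j-1},W\bpi^\perp)$. We have
\[
\langle\bu_j^{\mathbf k},\bpi_j\rangle=\langle\bu,\bpi_{j-1}\rangle\,\langle\bchi\odot\bgamma,\btau\odot\bgamma\rangle
+|\bu|\,\langle\bchi\odot\bgamma,\btau\odot W\bpi^\perp\rangle
-|\bu|\,\langle\Pi_{j-1}(\bchi\odot\bgamma),\bpi_j\rangle.
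\]
The three terms are controlled as follows.
\begin{itemize}
\item $\langle\bchi\odot\bgamma,\btau\odot\bgamma\rangle$ is an average of $N$ independent variables. Its mean is $\mathsf q_{j,k_j}(z_j)$ and its variance is at most $3\Theta^2/N$.
\item $\langle\bchi\odot\bgamma,\btau\odot W\bpi^\perp\rangle$ is conditionally centered, with variance at most $\Theta^2|W\bpi^\perp|^2/N$.
\item $|\Pi_{j-1}(\bchi\odot\bgamma)|^2$ has expectation at most $\Theta^2N^{2L\nu-1}$.
\end{itemize}
By Chebyshev's inequality, each fluctuation exceeds $N^{1/8}$ times the square root of its bound with probability at most $N^{-1/4}$. There are $O(N^{1/20})$ triples $(\mathbf k,\bz,j)$. So, with probability tending to one, for all of them
\[
\langle\bu_j^{\mathbf k},\bpi_j\rangle=\mathsf q_{j,k_j}(z_j)\langle\bu^{\mathbf k}_{j-1},\bpi_{j-1}\rangle+O(\Theta^jN^{-1/4}).
\]
In the same way, $\langle\bu_1^{\mathbf k},\bpi_1\rangle=\mathsf q_{1,k_1}(z_1)+O(\Theta N^{-1/4})$. The functions $\langle\bu_L^{\mathbf k},\bpi_L\rangle$ and $\prod_j\mathsf q_{j,k_j}$ are $C\Theta^L\log N$-Lipschitz in $\bz$. It follows that
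\[
\langle\bu_L^{\mathbf k},\bpi_L\rangle=\prod_{j=1}^L\mathsf q_{j,k_j}(z_j)+O(\Theta^LN^{-\nu}\log N)\qquad\text{on all of }\mathcal Q.
\]
Set $\bw_*:=g^{1-L}\sum_{\mathbf k}c_{\mathbf k}\bu_L^{\mathbf k}$. By \eqref{eq:poly} and \eqref{eq:oldest}, $\langle\bw_*,\tilde\Xi\rangle$ is within $2\sigma^2+C\Theta^{L+1}N^{-\nu}\log N$ of $h_*$ on $\mathcal T$. Moreover, $\sqrt\beta\,|\bw_*|\leq Cg^{1/2}\Theta^{L+1}$. Both claims in (ii) now follow from \eqref{eq:a0}. \quad$\blacksquare$

\medskip

\noindent{\bf Proof of the theorem. (ii)} The closed loop is the composition of $\tanh$ with an affine map whose matrix is $gW+\bC\bw_T^\top/N$. For fixed $T$, observations, and noise, the determinant of this matrix is a real analytic function of $(W,\bC,\bzeta)$. It is not identically zero, as one sees by taking $\bC=0$. By Fubini's theorem it is almost surely nonzero for all $T$. The conjugacy then follows from (R2), proved below.

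\medskip

\noindent{\bf (i)} We work on the event of Lemma \ref{lem:network}. Since $a<p/8$, we have $g^{1/4}\log N=o(\sigma^2)$.

\smallskip

\noindent{\it The trained readout.} Comparing with $\bw=0$ in \eqref{eq:ridge} shows that $\bw_T$ lies in the ball $\mathcal W:=\{|\bw|\leq Rg^{1/2-L}\}$, which also contains $\bw_*$. For $\bw\in\mathcal W$, let $h_{\bw}:=\langle\bw,\tilde\Xi\rangle$.

Each training state with $t\geq L$ has the form $\bx_t=\Xi_L(\bz_t,\by_t)$, where $\bz_t$ lists the last $L$ noisy inputs and $|\by_t|\leq1$. By Lemma \ref{lem:network}(i), $|\langle\bw,\bx_t\rangle-h_{\bw}(\bz_t)|\leq\sigma^2$ if $\bz_t\in\mathcal Q$. Otherwise this difference is at most $2|\bw|$. The empirical distribution of $(\bz_t,\omega_+(m_t))$ converges almost surely to the law of $(X,\omega_+(m))$. For one long orbit this is Lemma \ref{lem:lln} for the delay line, and for short orbits it is the law of large numbers.

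The probability that $X\notin\mathcal T$ is at most $Ce^{-1/(C\sigma^2)}$, which decays faster than any power of $N$. Hence, for large $T$, the root mean square training error of $\bw$ is within $C\sigma^2$ of $\cE_\sigma(h_{\bw})$, uniformly on $\mathcal W$. Comparing $\bw_T$ with $\bw_*$ in \eqref{eq:ridge} and using Lemma \ref{lem:network}(ii), we get
\[
\cE_\sigma(h_{\bw_T})\leq\cE_\sigma(h_{\bw_*})+\sqrt\beta\,|\bw_*|+C\sigma^2\leq\cE_\sigma(h_*)+C\sigma^2.
\]
In addition, $\|h_{\bw_T}\|_{C^s}\leq C_sg^{-L}=C_s\sigma^{-pL/a}$ for every $s$. Proposition \ref{prop:tame} gives
\begin{equation}
\label{eq:close}
|h_{\bw_T}-h_*|+\sigma\|Dh_{\bw_T}-Dh_*\|\leq C\sigma^{4/3}\qquad\text{within distance $\sigma$ of }\Phi(\Lambda).
\end{equation}

\smallskip

\noindent{\it The closed loop in delay coordinates.} Write $h:=\langle\bw_T,\cdot\rangle$. Let $Y$ be $\R^N$ with the norm $\|\by\|_Y:=g^{1/4}|\by|$, and define on $\mathcal X=\R^L\times Y$ the map
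\[
\hat G(\bz,\by):=\Big(\big(z_2,\ldots,z_L,\,h(\Xi_L(\bz,\by))\big),\ F(\by,z_1)\Big).
\]
We use Appendix \ref{app:pert} for the delay line, with GS $\Phi$ and readout $h_*$. On $U_\sigma$ we have $\bz\in\mathcal Q$ and $|\by|\leq g^{-1/4}$. There:
\begin{itemize}
\item By Lemma \ref{lem:network}(i), $h\circ\Xi_L-h_{\bw_T}$ and its $\bz$-derivatives are $O(g^{1/4}\log N)$.
\item The $\by$-derivative of $h\circ\Xi_L$ has norm at most $|\bw_T|(3g)^Lg^{-1/4}=O(g^{1/4})$.
\item The $Y$-component of $\hat G$ and its derivative are $O(g^{1/4}\log N)$.
\end{itemize}
Together with \eqref{eq:close}, this shows that for any fixed $\delta>0$ the map $\hat G$ is a $(\delta,\sigma)$-perturbation when $N$ is large. Since the $\delta$ in Proposition \ref{prop:pert} does not depend on $Y$, that proposition applies with any prescribed accuracy. Let $\hat\cU$ and $\mathcal B$ be the sets that it provides.

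\smallskip

\noindent{\it Return to the network.} The map
\[
\iota(\bx):=\Big(\big(h(\bx),h(G(\bx)),\ldots,h(G^{L-1}(\bx))\big),\ \bx\Big)
\]
is a proper embedding of $\R^N$ in $\mathcal X$. The definitions give
\begin{equation}
\label{eq:shift}
\iota\circ G=\hat G\circ\iota,\qquad\iota\circ\Xi_L=\hat G^L,\qquad\Xi_L\circ\iota=G^L.
\end{equation}
Let $\cU:=\iota^{-1}(\hat\cU)$. It is open and forward invariant, and an iterate of $G$ maps it into a compact subset of itself. The GS of the network satisfies $f(m)=\Xi_L(\bp)$ with $\bp=(\Phi(m),f(\phi^{-L}(m)))$. If $m\in\Lambda$, then $\rho(\bp)\leq g^{1/4}<\delta\sigma$, so $\bp\in\hat\cU$. By \eqref{eq:shift}, $f(m)\in\cU$.

For $\bx\in\cU$, the output $h(G^t(\bx))$ is the first coordinate of $\hat G^t(\iota(\bx))$. It is therefore within $\sigma$ of $\omega(\phi^{-L+1}(m_t))$, where $(m_t)$ is given by Proposition \ref{prop:pert}. This proves (R1), with the sequence $\phi^{-L+1}(m_t)$.

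Suppose now that $\Lambda$ is a hyperbolic attractor. By \eqref{eq:shift}, $\iota$ conjugates $G$ to the restriction of $\hat G$ to an invariant submanifold that contains the image of $\hat G^L$. So the two maps have the same two-sided orbits and the same finite Lyapunov exponents, which gives (R2).

Finally, \eqref{eq:shift} shows that Proposition \ref{prop:pert}(iii) applies, with $j=L$, at every point $\bx_0=\Xi_L(\bp)$ with $\bp\in\hat\cU$. These points include all of $G^L(\cU)$. The set $\iota^{-1}(\mathcal B)$ is forward invariant, so its image under $G^L$ is Lebesgue null. Since $G$ is a diffeomorphism onto its image, $\iota^{-1}(\mathcal B)$ is itself null. This proves (R3). \quad$\blacksquare$

\begin{thebibliography}{99}

\bibitem{Jaeger01} H. Jaeger, {\it The ``echo state'' approach to analysing and training recurrent neural networks}, GMD Report 148 (2001).

\bibitem{JH04} H. Jaeger and H. Haas, Harnessing nonlinearity: Predicting chaotic systems and saving energy in wireless communication, Science {\bf 304}, 78 (2004).

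\bibitem{Pathak17} J. Pathak, Z. Lu, B. R. Hunt, M. Girvan, and E. Ott, Using machine learning to replicate chaotic attractors and calculate Lyapunov exponents from data, Chaos {\bf 27}, 121102 (2017).

\bibitem{LHO18} Z. Lu, B. R. Hunt, and E. Ott, Attractor reconstruction by machine learning, Chaos {\bf 28}, 061104 (2018).

\bibitem{GHO21} L. Grigoryeva, A. Hart, and J.-P. Ortega, Chaos on compact manifolds: Differentiable synchronizations beyond the Takens theorem, Phys. Rev. E {\bf 103}, 062204 (2021), arXiv:2010.03218.

\bibitem{Takens} F. Takens, Detecting strange attractors in turbulence, in Lecture Notes in Mathematics {\bf 898} (Springer, 1981), pp. 366--381.

\bibitem{HHD20} A. Hart, J. Hook, and J. Dawes, Embedding and approximation theorems for echo state networks, Neural Networks {\bf 128}, 234 (2020).

\bibitem{GHO23} L. Grigoryeva, A. Hart, and J.-P. Ortega, Learning strange attractors with reservoir systems, Nonlinearity {\bf 36}, 4674 (2023).

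\bibitem{Hart25} A. G. Hart, Generic and isometric embeddings in reservoir computers, arXiv:2508.21522.

\bibitem{HHD21} A. G. Hart, J. L. Hook, and J. H. P. Dawes, Echo State Networks trained by Tikhonov least squares are $L^2(\mu)$ approximators of ergodic dynamical systems, Physica D {\bf 421}, 132882 (2021).

\bibitem{STY98} T. D. Sauer, J. A. Tempkin, and J. A. Yorke, Spurious Lyapunov exponents in attractor reconstruction, Phys. Rev. Lett. {\bf 81}, 4341 (1998).

\bibitem{HK24} M. Hara and H. Kokubu, Learning dynamics by reservoir computing, J. Dyn. Differ. Equ. {\bf 36}, 515 (2024).

\bibitem{BD23} T. Berry and S. Das, Learning theory for dynamical systems, SIAM J. Appl. Dyn. Syst. {\bf 22}, 2082 (2023).

\bibitem{LO25} J. Louw and J.-P. Ortega, Learning the climate of dynamical systems with state-space systems, arXiv:2512.15530.

\bibitem{AABV26} T. J. Abbajee, K. D. Anderson, M. Bhamjee, and M. V. Visaya, Error bounds and periodic-point approximation in autonomous echo state networks, arXiv:2611.35155.

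\bibitem{KPB26} N. Kaplan, A. Padoan, and A. Bizyaeva, On dominant manifolds in reservoir computing networks, arXiv:2604.05967.

\bibitem{Oishi26} S. Oishi, H. Yamashita, H. Suzuki, and S. Shirasaka, Inducing fast-slow separation enables robust learning of complex dynamics, arXiv:2602.11069.

\bibitem{Bishop95} C. M. Bishop, Training with noise is equivalent to Tikhonov regularization, Neural Comput. {\bf 7}, 108 (1995).

\bibitem{TD26} S. Tomonaga and K. Doya, Teacher forcing variants as implicit regularizers: A perturbation analysis with application to opportunistic teacher forcing, arXiv:2612.03785.

\bibitem{Wikner24} A. Wikner {\it et al.}, Stabilizing machine learning prediction of dynamics: Novel noise-inspired regularization tested with reservoir computing, Neural Networks {\bf 170}, 94 (2024), arXiv:2211.05262.

\bibitem{Kumaresan83} R. Kumaresan, On the zeros of the linear prediction-error filter for deterministic signals, IEEE Trans. Acoust. Speech Signal Process. {\bf 31}, 217 (1983).

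\bibitem{KP77} W. H. Kwon and A. E. Pearson, A modified quadratic cost problem and feedback stabilization of a linear system, IEEE Trans. Automat. Control {\bf 22}, 838 (1977).

\bibitem{Bowen75} R. Bowen, {\it Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Mathematics {\bf 470} (Springer, 1975).

\bibitem{Pilyugin99} S. Yu. Pilyugin, {\it Shadowing in Dynamical Systems}, Lecture Notes in Mathematics {\bf 1706} (Springer, 1999).

\bibitem{Whitney34} H. Whitney, Analytic extensions of differentiable functions defined in closed sets, Trans. Amer. Math. Soc. {\bf 36}, 63 (1934).

\bibitem{Young90} L.-S. Young, Large deviations in dynamical systems, Trans. Amer. Math. Soc. {\bf 318}, 525 (1990).

\bibitem{JW84} A. Jonsson and H. Wallin, {\it Function Spaces on Subsets of $\mathbb R^n$}, Mathematical Reports {\bf 2} (Harwood, 1984).

\bibitem{Vershynin18} R. Vershynin, {\it High-Dimensional Probability} (Cambridge University Press, 2018).

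\bibitem{Siciak62} J. Siciak, On some extremal functions and their applications in the theory of analytic functions of several complex variables, Trans. Amer. Math. Soc. {\bf 105}, 322 (1962).

\bibitem{Bolthausen14} E. Bolthausen, An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model, Commun. Math. Phys. {\bf 325}, 333 (2014).

\bibitem{BM11} M. Bayati and A. Montanari, The dynamics of message passing on dense graphs, with applications to compressed sensing, IEEE Trans. Inf. Theory {\bf 57}, 764 (2011).

\end{thebibliography}

\end{document}
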